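# Homotopical variations read modulo the axis of the pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chéniot and Eyral proved that their homotopical variation operators agree with those of Chéniot and Libgober on the complement of a projective hypersurface with isolated singularities. We give a proof of a few lines. The target of the two operators embeds in a relative homology group, and there each of them is "monodromy minus identity". The same embedding gives a short direct proof of the accompanying high-dimensional Zariski–van Kampen theorem, which Chéniot and Eyral deduced from the theorem of Chéniot and Libgober.

Mathematics Subject Classification 2020: 14F35 (Primary), 14D05, 32S50 (Secondary).

## Introduction

Theorems of Lefschetz type compare a variety with a generic hyperplane section. Let $X=\mathbb P^n\setminus H$, where $n\ge3$ and $H$ is a hypersurface with isolated singularities, and let $L$ be such a section of $X$. By the theorem of Hamm and Lê [HL], the natural map $\pi_r(L,*)\to\pi_r(X,*)$ is bijective for $r<n-1$ and surjective for $r=n-1$. To find the kernel in this last degree, one lets $L$ move in a generic pencil, as Zariski [Za] and van Kampen [vK] did for plane curves.

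Libgober [Li] described the kernel by monodromies and degeneration operators. Chéniot [C2] solved the corresponding problem in homology, for all non-singular quasi-projective varieties, by means of variation operators. Applying the latter to the universal covering of $X$, Chéniot and Libgober [CL] attached to each exceptional member of the pencil an operator
$$\mathcal{VAR}_i\colon\ \pi_{n-1}(L,M,*)\to\pi_{n-1}(L,*),$$
where $M$ is the section of $X$ by the axis. They showed that the images of these operators generate the kernel. Chéniot and Eyral [CE] then defined operators $\mathrm{VAR}_i$ directly on homotopy cells. Their main result [CE, Theorem 5.1] is the equality
$$\mathrm{VAR}_i=\mathcal{VAR}_i. \tag{1}$$
Combining it with [CL, Theorem 7.1], they obtain the isomorphism [CE, Theorem 5.2]
$$\pi_{n-1}(L,*)\Big/\sum_i\operatorname{Im}\mathrm{VAR}_i\ \xrightarrow{\ \sim\ }\ \pi_{n-1}(X,*). \tag{2}$$

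Related theorems hold in wider settings. Tibăr [T] treats pencils on singular spaces, in degrees at least $3$, using homotopy excision. Hamm [Ha1], [Ha2] has recently proved local and semi-local theorems using stratified open books. For (1), we know of no proof other than the one in [CE].

That proof passes to cubical singular homology and builds an explicit singular cube to compare two absolute cycles. We avoid the comparison by an injectivity argument. Let primes denote inverse images in the universal covering of $X$. By Milnor's theorem, $M'$ is homotopy equivalent to a bouquet of $(n-2)$-spheres, so
$$\pi_{n-1}(L,*)\simeq H_{n-1}(L')\longrightarrow H_{n-1}(L',M')\quad\text{is injective}. \tag{3}$$
We may therefore compute modulo $M'$. There a cell and its transform by monodromy are separately cycles, and (1) is just the additivity of the orientation class of a cube. No further tool is needed for (3), since Milnor's theorem also supplies the connectivity required to define $\mathcal{VAR}_i$.

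The injection (3) also reduces (2) to a statement with no variation operator in it: $H_{n-1}(X',M')$ is the group of coinvariants of the monodromy on $H_{n-1}(L',M')$. We derive this from the hyperplane section theorem and standard algebraic topology. Our proof of (2) thus uses none of the descriptions of the kernel in [Li], [C2] or [CL], and no local study of the singular points.

The ingredients are not new. That a variation, read in the relative group, is monodromy minus identity is classical; homotopy versions appear in [CE, Observation 4.2] and [T, §3]. Blowing up the axis is also classical (*cf.* [AF]). The treatment of the exceptional members by the Thom–Leray isomorphism and a Lefschetz theorem follows Chéniot's method in [C1], [C2]. Our contribution is to observe that, because of (3), the relative group alone suffices for both theorems.

Sections 1 to 3 set up the pencil and the two operators. Equality (1) is proved in Section 4 and isomorphism (2) in Section 5.

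**Notation 0.1.** – We put $q:=n-1\ge2$. Homology is singular, with integer coefficients. We write $I=[0,1]$, and $\dot I^q$ for the boundary of $I^q$. A *relative cell* of a pointed pair $(U,V,*)$ is a map $I^q\to U$ sending the face $x_q=0$ into $V$ and the other faces to $*$. For any map $u\colon(I^q,\dot I^q)\to(U,V)$, we denote by $[u]\in H_q(U,V)$ the image of the orientation class of the cube. Homotopy classes are written $\langle u\rangle$, so the Hurewicz homomorphisms are given by $\langle u\rangle\mapsto[u]$.

## 1. Pencils and geometric monodromies

Call a projective subspace *transverse* if it avoids the singular points of $H$ and is transverse to the non-singular part of $H$. The setting is that of [CE, Hypotheses 3.1].

**Hypotheses 1.1.** – Let $H\subset\mathbb P^n$, $n\ge3$, be a hypersurface of degree $k$ with at most isolated singularities, and let $X=\mathbb P^n\setminus H$. Let $(\mathcal P(\mu))_{\mu\in\mathbb P^1}$ be a pencil of hyperplanes whose axis $\mathcal M$ is transverse. Let $\{\lambda_i\}\subset\mathbb P^1$ be a finite set containing the parameters of all the non-transverse members (these are finite in number by Bertini's theorem). Put $B:=\mathbb P^1\setminus\{\lambda_i\}$, fix $\lambda\in B$, and write
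$$L_\mu:=\mathcal P(\mu)\cap X,\qquad L:=L_\lambda,\qquad M:=\mathcal M\cap X.$$
Fix a base point $*\in M$ and a standard system of generating loops $(\omega_i)$ of $\pi_1(B,\lambda)$, with $\omega_i$ going once around $\lambda_i$.

Monodromies come from the following well-known fact (*cf.* [C1], [C2]).

**Lemma 1.2.** – *The projection of $\tilde X:=\{(x,\mu)\mid x\in L_\mu\}$ onto $\mathbb P^1$ is a submersion. Over $B$ it has local trivializations which respect the product structure of $M\times B$.*

*Proof.* The space $\tilde X$ is the complement of $\tilde H:=\{x\in H\}$ in the $\mathbb P^{n-1}$-bundle $\{(x,\mu)\mid x\in\mathcal P(\mu)\}$. This gives the first assertion. Over $B$, the sets $\tilde H$ and $\mathcal M\times B$ are closed submanifolds meeting transversally, and both they and their intersection project submersively. So a vector field $v$ on $B$ lifts, locally and then by a partition of unity, to a field tangent to $\tilde H$ and equal to $(0,v)$ along $\mathcal M\times B$. Integrating such lifts gives the trivializations, as in Ehresmann's theorem. ∎

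Hence there is, for each $i$, an isotopy $G\colon L\times I\to X$ starting from the inclusion, such that each $G_t$ is a homeomorphism of $L$ onto $L_{\omega_i(t)}$ fixing $M$ pointwise. We choose any such isotopy. The map $h_i:=G_1\colon L\to L$ is a *geometric monodromy* above $\omega_i$.

## 2. The variation operators of Chéniot and Libgober

Let $F$ be a reduced equation of $H$. The covering used in [CL] is the $k$-fold covering
$$p\colon\ X':=\{F=1\}\subset\mathbb C^{n+1}\longrightarrow X.$$
For $U\subset X$, put $U':=p^{-1}(U)$. Fix $\bullet\in p^{-1}(*)$.

The homotopy $G\circ(p\times\mathrm{id})$ lifts to $G'\colon L'\times I\to X'$, starting from the inclusion. By uniqueness of path lifting, $G'_t$ fixes $M'$ pointwise and is bijective on the fibres of $p$. As it covers $G_t$, it is a homeomorphism onto $L'_{\omega_i(t)}$. Thus $h'_i:=G'_1$ is a geometric monodromy of $L'$ relative to $M'$, and $p\circ h'_i=h_i\circ p$.

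**Theorem 2.1** (Milnor [Mi, Theorem 6.5 and Lemma 9.4]). – *Let $\Phi$ be a non-constant homogeneous polynomial on $\mathbb C^m$, $m\ge2$, with no critical point outside the origin. Then $\{\Phi=1\}$ has the homotopy type of a (possibly trivial) bouquet of $(m-1)$-spheres.*

By transversality, this applies to the restrictions of $F$ to the linear cones over $\mathcal P(\lambda)$ and $\mathcal M$. Up to homotopy, $L'$ is therefore a bouquet of $q$-spheres and $M'$ a bouquet of $(q-1)$-spheres. In particular $H_q(M')=0$, so that
$$j\colon\ H_q(L')\to R:=H_q(L',M')\quad\text{is injective}. \tag{2.2}$$

Lifting cells at $\bullet$ and taking their Hurewicz classes defines homomorphisms
$$\eta\colon\ \pi_q(L,*)\to H_q(L'),\qquad \rho\colon\ \pi_q(L,M,*)\to R.$$
Since $L'$ is $(q-1)$-connected, $\eta$ is an isomorphism.

The *homological variation* $\mathrm{var}'_i\colon R\to H_q(L')$ sends the class of a relative cycle $z$ to the class of the absolute cycle $h'_i(z)-z$. Any geometric monodromy above $\omega_i$ may be used in this definition [C2, Lemma 4.8]. The operator of [CL, §5] is
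$$\mathcal{VAR}_i:=\eta^{-1}\circ\mathrm{var}'_i\circ\rho .$$

## 3. The variation operators of Chéniot and Eyral

Let $f$ be a relative cell of $(L,M,*)$. Since $f$ and $h_i\circ f$ agree on the face $x_q=0$, they can be glued along it. For $x\in I^{q-1}$, put
$$\bigl(f\bot(h_i\circ f)\bigr)(x,x_q):=\begin{cases}f(x,1-2x_q),&0\le x_q\le\frac12,\\[2pt] h_i\circ f(x,2x_q-1),&\frac12\le x_q\le1.\end{cases}$$
This map sends $\dot I^q$ to $*$. The operator of [CE, §4] is given by
$$\mathrm{VAR}_i\langle f\rangle:=\langle f\bot(h_i\circ f)\rangle\in\pi_q(L,*).$$
We need not know beforehand that this formula defines a homomorphism, as the next proof shows it.

## 4. Equality of the two operators – Main result

**Theorem 4.1.** – *Under Hypotheses 1.1, $\mathrm{VAR}_i=\mathcal{VAR}_i$ for every $i$.*

The companion statement, proved in Section 5, is the following.

**Theorem 4.2.** – *Under Hypotheses 1.1, the inclusion of $L$ in $X$ induces an isomorphism*
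$$\pi_{n-1}(L,*)\Big/\sum_i\operatorname{Im}\mathrm{VAR}_i\ \xrightarrow{\ \sim\ }\ \pi_{n-1}(X,*).$$

*Proof of Theorem 4.1.* Let $f$ be a relative cell of $(L,M,*)$ and $f'$ its lift at $\bullet$. The lift of $g:=f\bot(h_i\circ f)$ is $g':=f'\bot(h'_i\circ f')$, which sends $\dot I^q\cup\{x_q=\frac12\}$ into $M'$. Modulo this subset, the orientation class of $I^q$ is the sum of those of its two halves. On the upper half $g'$ is $h'_i\circ f'$, and on the lower half it is $f'$ with the orientation reversed. Hence
$$j\eta\langle g\rangle=[g']=[h'_i\circ f']-[f']=(h'_{i*}-\mathrm{id})\,\rho\langle f\rangle. \tag{4.3}$$
By the definition of $\mathrm{var}'_i$, the last term is $j\,\mathrm{var}'_i\,\rho\langle f\rangle$. Cancelling $j$ by (2.2), we get $\langle g\rangle=\mathcal{VAR}_i\langle f\rangle$. ∎

## 5. The high-dimensional Zariski–van Kampen theorem

We use the hyperplane section theorem in the following form.

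**Theorem 5.1** ([HL]; for this genericity condition, [C1, Corollaire 1.2] or [GM, II.5.1]). – *Let $V\subset\mathbb P^m$ be a hypersurface and $\Pi$ a hyperplane transverse to the strata of a Whitney stratification of $V$. Then the pair $(\mathbb P^m\setminus V,\Pi\setminus V)$ is $(m-1)$-connected.*

When $V$ has isolated singularities, its singular and non-singular parts form a Whitney stratification [Wh, Lemma 19.3]. So the theorem applies to $H$ and $\mathcal P(\lambda)$.

It also applies to $H\cap\mathcal P(\mu)$ and the hyperplane $\mathcal M$ of $\mathcal P(\mu)$, for every $\mu$, exceptional or not. Indeed, as $\mathcal M$ is transverse, the differential of $F$ along $\mathcal M$ vanishes nowhere on $H\cap\mathcal M$. The singular locus of $H\cap\mathcal P(\mu)$ thus misses the hyperplane $\mathcal M$, hence is finite, and $\mathcal M$ is transverse to the non-singular part. Passing to the coverings, we obtain:
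$$(X',L')\text{ is }q\text{-connected, and every }(L'_\mu,M')\text{ is }(q-1)\text{-connected}. \tag{5.2}$$

Theorem 4.2 reduces to the next lemma, which involves only ordinary monodromy.

**Lemma 5.3.** – *The kernel of the natural map $R\to H_q(X',M')$ is $\sum_i(h'_{i*}-\mathrm{id})R$.*

*Proof of Theorem 4.2.* By (5.2), the map $\pi_q(L,*)\to\pi_q(X,*)$ is onto, and $X'$ is $(q-1)$-connected like $L'$. Lifting and the Hurewicz theorem identify this map with $H_q(L')\to H_q(X')$. Since $H_q(M')=0$, the group $H_q(X')$ injects into $H_q(X',M')$. By Lemma 5.3, an element $a\in\pi_q(L,*)$ therefore dies in $X$ if and only if
$$j\eta(a)\in\sum_i(h'_{i*}-\mathrm{id})R.$$
The spaces $L'$ and $M'$ are path-connected and the pair $(L',M')$ is $(q-1)$-connected, so $\rho$ is onto by the relative Hurewicz theorem [Sp, 7.5.4]. By (4.3), the sum above is then $j\eta\bigl(\sum_i\operatorname{Im}\mathrm{VAR}_i\bigr)$. As $j\eta$ is injective, the theorem follows. ∎

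*Proof of Lemma 5.3.* Put
$$W:=\{(x,\mu)\in X'\times\mathbb P^1\mid x\in L'_\mu\},\qquad A:=M'\times\mathbb P^1,$$
and let $W_B$, $A_B$ be their parts over $B$. The inclusion of $(L',M')$ in $(X',M')$ factors as
$$(L',M')\xrightarrow{\ \alpha\ }(W_B,A_B)\xrightarrow{\ \beta\ }(W,A)\xrightarrow{\ \varphi\ }(X',M'),$$
where $\alpha(x)=(x,\lambda)$, $\beta$ is the inclusion and $\varphi$ is the first projection. We show that, on $H_q$, the map $\alpha$ has the stated kernel while $\beta$ and $\varphi$ are bijective.

(i) *The map $\alpha$.* As $W$ is a covering of $\tilde X$, the trivializations of Lemma 1.2 over discs lift to it. So $(W_B,A_B)$ is a bundle pair over $B$ with fibre $(L',M')$, and $\omega_i$ acts on $R$ by $h'_{i*}$. By (5.2), the fibre pair has no homology in degrees below $q$. The Leray–Serre spectral sequence with local coefficients,
$$H_a\bigl(B;H_b(L',M')\bigr)\Longrightarrow H_{a+b}(W_B,A_B),$$
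thus vanishes for $b<q$. It identifies $\alpha_*$ with the projection of $R$ onto the corner term $H_0(B;R)$. Since the $\omega_i$ generate $\pi_1(B,\lambda)$, this term is $R\big/\sum_i(h'_{i*}-\mathrm{id})R$.

(ii) *The map $\beta$.* Both $W$ and $A$ project submersively onto $\mathbb P^1$. Hence $W\setminus W_B=\coprod_iL'_{\lambda_i}$ is a closed complex submanifold of codimension $1$, transverse to $A$. Its Thom class restricts to that of $A\setminus A_B$ in $A$, so the Thom isomorphisms identify $H_r(A,A_B)\to H_r(W,W_B)$ with
$$\bigoplus_iH_{r-2}(M')\to\bigoplus_iH_{r-2}(L'_{\lambda_i}).$$
By (5.2), this map is bijective for $r\le q$ and onto for $r=q+1$. Now the two inclusions of singular chain complexes
$$C(A,A_B)\subset C(W,W_B)\qquad\text{and}\qquad C(W_B,A_B)\subset C(W,A)$$
have the same quotient, namely $C(W)/\bigl(C(A)+C(W_B)\bigr)$. The first inclusion shows that this quotient has no homology in degrees $\le q+1$. The second therefore induces an isomorphism on $H_q$.

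(iii) *The map $\varphi$.* This map is proper and surjective, $\varphi^{-1}(M')=A$, and $\varphi$ is one-to-one outside $A$. It therefore induces a homeomorphism $W/A\to X'/M'$. The closed submanifolds $A$ and $M'$ have tubular neighbourhoods, so the homology of each pair is the reduced homology of its quotient [Ht, Proposition 2.2]. Hence $\varphi_*$ is bijective. This proves Lemma 5.3, and with it Theorem 4.2. ∎

**Remark.** – Theorems 4.1 and 4.2 together reprove [CL, Theorem 7.1]. Both proofs rely on the vanishing of $H_q(M')$, and they make no claim about the conjecture of [CE, §6] for general non-singular quasi-projective varieties.
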